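# Local extinctions of branching processes with immigration: a sharp criterion and all scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any sequence of Galton–Watson processes with immigration that converges to a continuous-state branching process with immigration. We give an explicit necessary and sufficient condition for the joint convergence of their local times and zero sets. Under this condition whole excursions also converge. When the limiting immigration is not compound Poisson, we determine every possible limit. If the condition fails, the discrete zeros form independent exponential or geometric clusters, located at the origin and at the points of a Poisson process directed by the continuum local time. The results rest on general theorems for Markov chains on the half-line.

## 1. Previous results and what is new

We write GWI for a Galton–Watson process with immigration, and CBI for its continuous-state analogue.

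To my knowledge, the best previous result is due to Mijatović, Povar and Uribe Bravo [MPU, Theorem 1]. It extends the geometric case treated in [MU]. It concerns **one fixed critical** GWI $Z$, whose offspring and immigration generating functions satisfy $g(0)>0$ and
$$f(1-r)=1-r+c\,r^{1+\alpha}l(r),\qquad 1-g(1-r)\sim d\,r^\alpha l(r)\quad(r\downarrow0).$$
Here $l$ is slowly varying, $0<\alpha\le1$ and $\delta=d/(\alpha c)\in(0,1)$. The theorem says that the rescaled process and its number of zeros, divided by a constant times $nP(Z_n=0)$, converge jointly to a self-similar CBI and its local time. The same paper gives an example of failure when the laws depend on $n$, and leaves the convergence of whole excursions open.

Two general sufficient conditions are known.

- [MU, Theorem 1] requires a coupling in which the processes and the endpoints of their excursions converge in probability.
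- [KK, Theorem 1], following Dynkin's idea that means control additive functionals, requires a Markovian coupling and convergence of the means uniformly in the starting point.

This paper proves the following.

1. A **necessary and sufficient** condition for arbitrary triangular arrays of GWIs and every conservative CBI limit with nonzero immigration and a local time at $0$ (Theorem 3). Criticality, regular variation and self-similarity are not assumed.
2. A **classification of all limits** when the condition fails, for immigration that is not compound Poisson (Theorems 2 and 3).
3. Convergence of **whole excursions**, which answers the question in [MPU] (Theorem 1 and Corollary 4).
4. For general Markov chains, convergence of the expected number of zeros from the single starting point $0$ is already equivalent to joint convergence (Theorem 1).

The moment method used below goes back to [DK]. The link between convergence of regenerative sets and convergence of their Laplace exponents is classical [FFM]. The issue here is convergence jointly with the process.

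## 2. Results

For each $n$, let $Y^n$ be a time-homogeneous Markov chain on a Borel subset of $[0,\infty)$, started at $0$. Put $X_n(t)=Y^n_{\lfloor nt\rfloor}$. Let $X$ be a conservative Feller process on $[0,\infty)$, started at $0$. Our standing assumption is
$$X_n\Rightarrow X\quad\text{in the Skorokhod }J_1\text{ topology}.$$
The index $n$ may run through a subsequence. Define
$$u_n(k)=P(Y_k^n=0),\qquad m_n=\sum_{k=0}^nu_n(k),\qquad \mathcal Z_n=\{k/n:Y^n_k=0\},$$
$$\ell_n=\frac1{m_n}\sum_{t\in\mathcal Z_n}\delta_t,\qquad U_n=E\ell_n .$$

Let $\mathcal Z$ be the closure of $\{t:X(t)=0\}$. The point $0$ is *regular* if $\inf\{t>0:X(t)=0\}=0$ a.s. It is *instantaneous* if $\inf\{t:X(t)>0\}=0$ a.s.

If $0$ is regular, let $L$ be the local time at $0$, viewed as a random measure. Put $U=EL$ and normalise so that $U[0,1]=1$. Let $\mathbf n$ be the corresponding Itô measure of excursions $e$, with lifetime $\zeta$. If $0$ is not regular, put $L=0$ and $U=0$.

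Measures on $[0,\infty)$ carry the vague topology, and closed sets carry the Fell topology. Since $L$ has no atoms, vague convergence to $L$ means locally uniform convergence of distribution functions.

Finally, let $\zeta_n=\inf(\mathcal Z_n\setminus\{0\})$ and $e_n=X_n1_{[0,\zeta_n)}$. Excursions are extended by $0$ to all of $\mathbb R$.

**Theorem 1.** *Suppose $0$ is regular. The following are equivalent.*

- (a) $U_n[0,t]\to U[0,t]$ *for every $t>0$.*
- (b) $\mathcal Z_n\Rightarrow\mathcal Z$.
- (c) $c_n\ell_n\Rightarrow L$ *for some constants $c_n>0$.*
- (d) $(X_n,\ell_n,\mathcal Z_n)\Rightarrow(X,L,\mathcal Z)$.

*They imply the following two statements.*

- (e) *In any coupling with $X_n\to X$ in probability, $\sup_{t\le T}|\ell_n[0,t]-L[0,t]|\to0$ in $L^p$, for all finite $T$ and $p$.*
- (f) *Let $t_n\to t>0$, with $\mathbf n(\zeta=t)=0<\mathbf n(\zeta>t)$. Then $m_nP(\zeta_n>t_n)\to\mathbf n(\zeta>t)$. The law of $(e_n,\zeta_n)$ given $\zeta_n>t_n$ converges in $D(\mathbb R)\times(0,\infty]$ to that of $(e,\zeta)$ under $\mathbf n(\,\cdot\mid\zeta>t)$.*

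The next theorem uses the following condition, which holds for all stochastically monotone chains:
$$x\mapsto P_x(Y_k^n=0)\text{ is nonincreasing, for all }k,n.\tag{M}$$

For $0\le\eta\le a\le1$, define a random measure $A_{a,\eta}$ as follows. Put $A_{0,0}=L$. For $a>0$, put
$$A_{a,\eta}=\xi_0\delta_0+\sum_{i\ge1}\xi_i\delta_{S_i}.$$
Given $X$, the points $S_i$ form a Poisson process of intensity $\frac{1-a}{a}L$. The $\xi_i$ are i.i.d. with mean $a$, independent of $(X,(S_i))$. They are exponential if $\eta=0$. If $\eta>0$, then $\xi_i/\eta$ is geometric on $\{1,2,\dots\}$.

**Theorem 2.** *Assume (M), and that $0$ is instantaneous.*

*(i) The point $0$ is regular and (a)–(d) hold if and only if*
$$\lim_{\varepsilon\downarrow0}\limsup_nU_n[0,\varepsilon]=0.\tag{1}$$

*(ii) Suppose $X$ never jumps to $0$. Suppose that $1/m_n\to\eta$ and that $U_n$ converges vaguely to a measure with mass $a$ at the origin. (Every subsequence has a further subsequence along which these limits exist.) Then $0\le\eta\le a\le1$, $U_n\to a\delta_0+(1-a)U$, and*
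$$(X_n,\ell_n,\mathcal Z_n)\Rightarrow(X,A_{a,\eta},\operatorname{supp}A_{a,\eta}).\tag{2}$$
*If $0$ is not regular, then $a=1$.*

### Branching processes

Now let $Y^n=Z^n/b_n$, where $b_n>0$ and $Z^n$ is a GWI started at $0$, with offspring and immigration generating functions $f_n,g_n$. Thus
$$E_x s^{Z^n_k}=f_n^{\circ k}(s)^x\prod_{j=0}^{k-1}g_n(f_n^{\circ j}(s)).\tag{3}$$
Let $X$ be a conservative CBI with branching mechanism $\Psi$ and immigration mechanism $\Phi\not\equiv0$. This means that $E_xe^{-\lambda X(t)}=e^{-xv_t(\lambda)-w_t(\lambda)}$, where
$$\partial_tv_t=-\Psi(v_t),\qquad v_0(\lambda)=\lambda,\qquad w_t(\lambda)=\int_0^t\Phi(v_s(\lambda))\,ds.$$
Put $\bar v_t=v_t(\infty)\le\infty$ and $h(t)=\exp\int_t^1\Phi(\bar v_s)\,ds$. Define, with values in $(0,\infty]$,
$$I=\int_0^1h(t)\,dt,\qquad I_n=\frac{m_n}{nu_n(n)}=\frac1n\sum_{k=0}^n\ \prod_{j=k}^{n-1}\frac1{g_n(f_n^{\circ j}(0))}.$$

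We use the following result of Foucart and Uribe Bravo [FU, Theorem 1]:
$$0\text{ is regular}\iff I<\infty,\qquad\text{and then }U(dt)=I^{-1}h(t)\,dt.\tag{4}$$
It is stated there under Grey's condition $\bar v_t<\infty$. In general, $X$ stays at $0$ for an exponential time of rate $\Phi(\infty)\le\infty$. If $\bar v\equiv\infty$, it never returns, so (4) is then immediate.

**Theorem 3.** *Assume only that $X_n\Rightarrow X$.*

*(i) If $I<\infty$, then each of (a)–(d) is equivalent to*
$$\boxed{\,I_n\to I.\,}$$
*In that case (e) and (f) hold, and $m_n\sim I\,nP(Z^n_n=0)$.*

*(ii) Suppose $\Phi(\infty)=\infty$ and $1/m_n\to\eta$. If $I=\infty$, then (2) holds with $a=1$. If $I<\infty$ and $I/I_n$ converges, then (2) holds with $a=1-\lim I/I_n$.*

**Corollary 4 (near-critical arrays).** *Let $R$ be regularly varying at $0$ with index $\alpha\in(0,1]$. Let $b_n\to\infty$ with $nR(1/b_n)\to1$, and let $\kappa_n\to\kappa\in\mathbb R$. Suppose that, as $n\to\infty$ and $r\downarrow0$ jointly,*
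$$f_n(1-r)=1-r+\frac{\kappa_n}{n}r+(c+o(1))\,rR(r),\qquad 1-g_n(1-r)=(d+o(1))R(r),$$
*where $c,d>0$. If $\delta=d/(\alpha c)<1$ and $\liminf g_n(0)>0$, then $X_n\Rightarrow X$ and (a)–(f) hold, with $\Psi(\lambda)=\kappa\lambda+c\lambda^{1+\alpha}$ and $\Phi(\lambda)=d\lambda^\alpha$.*

Taking $f_n=f$, $g_n=g$ and $\kappa_n=0$ recovers [MPU, Theorem 1], with $I=1/(1-\delta)$. In that case $\mathbf n(\zeta>t)$ is a multiple of $t^{\delta-1}$, so (f) applies to every $t>0$. Moreover, $X$ spends no time at $0$, so by the compensation formula it never jumps from $0$. Hence (f) also holds in $D[0,\infty)$. This is the excursion limit asked for after Theorem 3 of [MPU].

The case $R(r)=r$ gives near-critical approximations of Cox–Ingersoll–Ross processes.

**Corollary 5 (a sharp threshold).** *Let $\alpha$, $d$, $c(1+\alpha)$ and $\delta=d/(\alpha c)$ lie in $(0,1)$. Let $0<q_n\to0$, $b_n=n^{1/\alpha}$, and*
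$$f_n(s)=s+c(1-s)^{1+\alpha},\qquad g_n(s)=q_n+(1-q_n)\,s\,(1-d(1-s)^\alpha).$$
*Then (d) holds if and only if $q_nn^{1-\delta}\to\infty$. If $q_nn^{1-\delta}\to\rho<\infty$, the point process of positive zeros converges, jointly with $X_n$, to a Poisson process directed by $C\rho L/(1-\delta)$. The constant $C>0$ depends only on $\alpha,c,d$.*

This is the family of [MPU, Appendix B], where failure was shown for $q_n=n^{-3}$.

**Proposition 6.** *Let $X$ be any CBI as above with $\bar v<\infty$ and $I<\infty$. For every $J\in[I,\infty]$ there are GWIs with $X_n\Rightarrow X$, $m_n\to\infty$ and $I_n\to J$.*

So the criterion can be met for every such $X$, and it never follows from $X_n\Rightarrow X$ alone. If $\Phi(\infty)=\infty$, every limit $A_{a,0}$ with $0\le a\le1$ occurs.

## 3. Preliminaries

Let $\mathcal C$ be the set of nonnegative continuous functions on $[0,\infty)$ with compact support. For a measure $\mu$, write $\mu(\phi)=\int\phi\,d\mu$ and $\hat\mu=\int e^{-t}\mu(dt)$.

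When $0$ is regular we use these standard facts; see [B1, Ch. IV] and [B2, Ch. 1–2].

- $L$ is a continuous additive functional with support $\mathcal Z$. It is a.s. a measurable function of $\mathcal Z$.
- The last point of $\mathcal Z$ before an independent standard exponential time has law $e^{-t}U(dt)/\hat U$ [B2, Lemma 1.11].
- Iterated integrals against $L$ are computed by restarting $X$ from $0$ at each integration time. This is Kac's moment formula, a consequence of the strong Markov property at inverse local times.

Let $D_s=\inf\{t\ge s:X(t)=0\}$. By quasi-left-continuity, the entrance times of $[0,1/j)$ after $s$ increase to $D_s$. Hence, for each $s$, almost surely
$$\inf_{[s,t]}X>0\quad\text{for all }t\in[s,D_s).\tag{5}$$
Applying this to rational $s$ shows that a.s. every $t$ with $X(t-)=0$ belongs to $\mathcal Z$.

Put $G_n(x,\cdot)=E_x\ell_n$. The strong Markov property at the first zero in $[t,t+1]$ gives $G_n(x,[t,t+1])\le1$. Summing over intervals, and then over ordered $r$-tuples of zeros, gives
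$$G_n(x,[0,T])\le T+1,\qquad E\,\ell_n[0,T]^r\le r!\,(T+1)^r.\tag{6}$$
The space of closed sets is compact, so $(X_n,\ell_n,\mathcal Z_n)$ is tight.

**Lemma 7.** *If $(c_n\ell_n,\mathcal Z_n)\Rightarrow(A,\mathcal R)$ and $0\in\operatorname{supp}A$ a.s., then $\mathcal R=\operatorname{supp}A$ a.s.*

*Proof.* The set of pairs $(\mu,R)$ with $\operatorname{supp}\mu\subset R$ is closed, which gives one inclusion.

For the other, fix $0<s<t$ and $\varepsilon,y>0$. The condition "$\mathcal R$ meets $(s,t)$ and $A[s,t+\varepsilon]<y$" is open. Use the portmanteau theorem and the strong Markov property at the first point of $\mathcal Z_n\cap(s,t)$. They show that its probability is at most
$$\limsup_nP(c_n\ell_n[0,\varepsilon)\le y)\le P(A[0,\varepsilon)\le y).$$
This tends to $0$ as $y\downarrow0$. Taking rational $s,t,\varepsilon$ gives $\mathcal R\subset\operatorname{supp}A$. ∎

## 4. Proof of Theorem 1

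Clearly (d) implies (c). By Lemma 7, (c) implies (b).

**(b) ⇒ (a).** Let $\mathbf e$ be an independent standard exponential variable. Then
$$P\big(\max(\mathcal Z_n\cap[0,\mathbf e])=k/n\big)=u_n(k)e^{-k/n}P(\zeta_n>\mathbf e).$$
So this maximum has law $e^{-t}U_n(dt)/\hat U_n$.

On closed sets containing $0$, the map $R\mapsto\max(R\cap[0,t])$ is continuous at $R$ unless $t$ is the right endpoint of a gap of $R$. There are only countably many such $t$. Thus (b) gives
$$e^{-t}U_n(dt)/\hat U_n\Rightarrow e^{-t}U(dt)/\hat U.$$
Since $U$ has no atoms, $U_n[0,t]/\hat U_n\to U[0,t]/\hat U$. Dividing by the case $t=1$ gives (a).

**(a) ⇒ (d).** Since $1/m_n\le U_n[0,t]$ for all $t$, we have $m_n\to\infty$. For $\phi\in\mathcal C$, the Markov property gives
$$E\ell_n(\phi)^r=r!\int\prod_{i=1}^r\phi(s_1+\dots+s_i)\,U_n(ds_1)\cdots U_n(ds_r)+O(1/m_n).$$
The error comes from tuples with a repeated time. By (a) and Kac's formula, the right side tends to $EL(\phi)^r$. By (6), these moments determine the law. Hence $\ell_n\Rightarrow L$.

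Let $(X,A,\mathcal R)$ be a subsequential limit of the triple, realised as an almost sure limit. Let $L$ and $\mathcal Z$ be built from this $X$. By Lemma 7, $(A,\mathcal R)$ has the law of $(L,\mathcal Z)$.

Each $t\in\mathcal R$ is a limit of zeros of $X_n$, so $X(t)=0$ or $X(t-)=0$. Hence $\mathcal R\subset\mathcal Z$ a.s. For each rational open interval $O$, the events $\{\mathcal R\cap O\ne\emptyset\}\subset\{\mathcal Z\cap O\ne\emptyset\}$ have equal probability. Therefore $\mathcal R=\mathcal Z$ a.s.

Finally, $A$ is the same measurable function of $\mathcal R$ as $L$ is of $\mathcal Z$. So $A=L$, which proves (d).

**(d) ⇒ (e).** Any limit in law of $(X_n,\ell_n,X,L)$ has the form $(X,A,X,L)$, with $(X,A)$ distributed as $(X,L)$. Since $L$ is a function of $X$, we get $A=L$. Thus $\ell_n\to L$ in probability, and (6) gives convergence in $L^p$.

**(d) ⇒ (f).** Realise (d) almost surely. Let $(\gamma^-,\gamma^+)$ be the first gap of $\mathcal Z$ longer than $t$. Let $(\gamma_n^-,\gamma_n^+)$ be the first gap of $\mathcal Z_n$ longer than $t_n$. Almost surely $\gamma^-<\infty$, and no gap of $\mathcal Z$ has length exactly $t$. Fell convergence therefore gives $\gamma_n^\pm\to\gamma^\pm$ in $[0,\infty]$.

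The variable $m_n\ell_n[0,\gamma_n^-]$ is geometric with parameter $P(\zeta_n>t_n)$. Also $\ell_n[0,\gamma_n^-]\to L[0,\gamma^-]$, which is exponential with rate $\mathbf n(\zeta>t)$. This proves the first claim.

Choose time changes $\lambda_n\to\mathrm{id}$ such that $X_n\circ\lambda_n\to X$ locally uniformly. For each finite endpoint $\gamma^\pm$, put $\beta_n^\pm=\lambda_n^{-1}(\gamma_n^\pm)$. Then $\beta_n^\pm\to\gamma^\pm$ and $X(\beta_n^\pm)\to0$. Since $X$ is càdlàg, its supremum over $[\beta_n^\pm\wedge\gamma^\pm,\beta_n^\pm\vee\gamma^\pm)$ tends to $0$. Hence
$$(X_n1_{[\gamma_n^-,\gamma_n^+)})\circ\lambda_n\to X1_{[\gamma^-,\gamma^+)}\quad\text{locally uniformly.}$$
After translation, the first long excursions converge in $D(\mathbb R)$, together with their lengths. They have exactly the conditional laws in (f). ∎

## 5. Proof of Theorem 2

By (6), we may pass to a subsequence with $1/m_n\to\eta$ and $U_n\to a\delta_0+V$, where $V\{0\}=0$. Clearly $\eta\le a\le1$.

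We prove the conclusions of (ii) assuming that **either $a=0$, or $X$ never jumps to $0$**. This also proves sufficiency in (i), since (1) forces $a=\eta=0$ along every such subsequence. Necessity in (i) follows from (a), because $U\{0\}=0$.

By (M) and the Markov property at time $1$, $u_n$ is nonincreasing. So $u_n(k)/m_n\le1/(k\wedge n)$. It follows that $V$ has no atoms and $V[0,1]=1-a$.

For quantities depending on $n$ and $\varepsilon$, write $B\approx B'$ if $\lim_{\varepsilon\downarrow0}\limsup_n|B-B'|=0$.

### Step 1. Starting just above zero removes exactly the atom

**Lemma 8.** *For $\phi\in\mathcal C$ and $y>0$,*
$$\lim_{\varepsilon\downarrow0}\liminf_n\inf_{x\le\varepsilon}G_n(x,\phi)\ge V(\phi),\qquad\limsup_n\sup_{x\ge y}G_n(x,\phi)\le V(\phi).$$

*Proof.* Let $\sigma=\sigma_\varepsilon=\inf\{t:X_n(t)>\varepsilon\}$. We have $\sup_{[0,s]}X_n\Rightarrow\sup_{[0,s]}X$. Since $0$ is instantaneous and $X$ is right-continuous,
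$$P(\sigma_\varepsilon>s)\approx0\ \text{ for each }s>0,\qquad\lim_{s\downarrow0}\limsup_nP(\sigma_\varepsilon\le s)=0\ \text{ for each }\varepsilon>0.\tag{7}$$
By the strong Markov property,
$$U_n(\phi)=B+E[G_n(X_n(\sigma),\phi(\sigma+\cdot));\sigma<\infty],\qquad B=E\int_{[0,\sigma)}\phi\,d\ell_n.$$
By (6) and Cauchy–Schwarz, there is a constant $C$ such that
$$-CP(\sigma\le s)^{1/2}\le B-\int_{[0,s]}\phi\,dU_n\le CP(\sigma>s)^{1/2}.$$
With (7), this gives $B\approx a\phi(0)$. By (6), (7) and uniform continuity, we may replace $\phi(\sigma+\cdot)$ by $\phi$. Thus
$$E[G_n(X_n(\sigma),\phi);\sigma<\infty]\approx V(\phi).$$

By (M), the left side is at most $\inf_{x\le\varepsilon}G_n(x,\phi)$. This gives the first claim.

By (M) again, the left side is at least $P(\sigma_\varepsilon\le s<\sigma_y)\sup_{x\ge y}G_n(x,\phi)$. Let $n\to\infty$, then $\varepsilon\downarrow0$, then $s\downarrow0$. By (7), this gives the second claim. ∎

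### Step 2. Conditional means

From now on, realise $X_n\to X$ almost surely.

**Lemma 9.** *We have $V=(1-a)U$, and $a=1$ if $0$ is not regular.*

*Moreover, let $s_n\in\mathbb N/n$ tend to $s>0$. Let $F_n\in[0,1]$ be functions of $X_n|_{[0,s_n]}$ that converge a.s. to a function $F$ of $X|_{[0,s]}$. Then, for $\phi\in\mathcal C$ supported in $(s,\infty)$,*
$$E[F_n\ell_n(\phi)]\to(1-a)E[FL(\phi)].$$

*Proof.* Let $\tau=\inf\{t\ge s_n:X_n(t)\le\varepsilon\}$. For large $n$, the strong Markov property gives
$$E[F_n\ell_n(\phi)]=E[F_n\Gamma],\qquad\Gamma=G_n(X_n(\tau),\phi(\tau+\cdot))1_{\{\tau<\infty\}}.$$
Put $\psi=\phi(D_s+\cdot)$, with $\psi=0$ if $D_s=\infty$. We claim that $\Gamma\approx V(\psi)$ almost surely.

Fix an outcome for which $X_n\to X$, $X$ is continuous at $s$, and (5) holds. For each continuity point $t\in(s,D_s)$,
$$\inf_{[s_n,t]}X_n\to\inf_{[s,t]}X>0.\tag{8}$$
So $\tau>t$ when $\varepsilon$ is small and $n$ is large. This proves the claim if $D_s=\infty$.

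Suppose $D_s<\infty$. There are continuity points $t>D_s$, arbitrarily close to $D_s$, with $X(t)<\varepsilon$. Hence $\limsup_n\tau\le D_s$. It follows that $\tau\approx D_s$, and therefore $\Gamma\approx G_n(X_n(\tau),\psi)$.

Since $X_n(\tau)\le\varepsilon$, Lemma 8 gives the required lower bound. For the upper bound there are two cases.

- If $a\psi(0)=0$, then $G_n(X_n(\tau),\psi)\le U_n(\psi)\to V(\psi)$.
- Otherwise $a>0$ and $D_s>s$. By our assumption, $X(D_s-)=0$. Choose a continuity point $t\in(s,D_s)$ with $X(t)<\varepsilon$. For large $n$ we have $\tau\le t$. By (8), $X_n(\tau)\ge y$ for some $y>0$ independent of $n$, and Lemma 8 applies.

This proves the claim. By (6), $\Gamma$ is bounded, so
$$E[F_n\ell_n(\phi)]\to E[F\,V(\phi(D_s+\cdot))].\tag{9}$$

Taking $F_n=1$ gives $V(\phi)=EV(\phi(D_s+\cdot))$. Let $\phi$ increase to $e^{-t}1_{\{t>s\}}$. Since $V\{0\}=0$, we obtain
$$\int_{(s,\infty)}e^{-t}V(dt)=E[e^{-D_s}]\,\hat V\qquad(s>0).$$

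If $0$ is regular, $U$ satisfies the same identity, by the strong Markov property at $D_s$. So $V$ is a multiple of $U$, and $V[0,1]=1-a$ identifies the multiple.

If $0$ is not regular, then $\sup_{s>0}Ee^{-D_s}<1$. Letting $s\downarrow0$ gives $V=0$, so $a=1$.

In both cases the right side of (9) equals $(1-a)E[FL(\phi)]$, again by the strong Markov property at $D_s$. ∎

### Step 3. The joint Laplace functional

Fix $\mathcal T=\{t_1<\dots<t_p\}\subset(0,\infty)$ and continuous functions $F_j:[0,\infty)\to[0,1]$. Put $F(X)=\prod_jF_j(X(t_j))$, and
$$F_{s,r}=\prod_{j:\,s<t_j\le s+r}F_j(X(t_j-s)),$$
$$H(s)=EF_{s,\infty},\qquad K\psi(s)=E\int_{(0,\infty)}F_{s,r}\,\psi(s+r)\,L(dr).$$
Define $H_n$ and $K_n$ on $\mathbb N/n$ in the same way, using $X_n$, $\ell_n$ and the times $\lfloor nt_j\rfloor/n$. Set
$$K_*=(a-\eta)\,\mathrm{Id}+(1-a)K.$$

*Claim.* If $s_n\in\mathbb N/n$ and $s_n\to s\notin\mathcal T$, then the measures $K_n(s_n,\cdot)$ converge vaguely to $K_*(s,\cdot)$.

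These measures are dominated by the translates of $U_n$ by $s_n$, whose limit does not charge $\mathcal T$. So it suffices to test against $\psi\in\mathcal C$ supported in one component of $[0,\infty)\setminus\mathcal T$.

- For a component to the left of $s$, both sides eventually vanish.
- For the component containing $s$, the product is eventually empty. Then
$$K_n\psi(s_n)=U_n(\psi(s_n+\cdot))-\psi(s_n)/m_n\to(a-\eta)\psi(s)+(1-a)K\psi(s).$$
- For a component with left endpoint $t_j>s$, the product eventually does not depend on $r$ on the support of $\psi$. It is determined by time $\lfloor nt_j\rfloor/n-s_n$. It converges a.s., because $X$ has no fixed discontinuities. Replace $\psi(s_n+\cdot)$ by $\psi(s+\cdot)$ using (6), and apply Lemma 9.

This proves the claim.

Write $\psi_n\rightsquigarrow\psi$ if the $\psi_n$ are uniformly bounded and $\psi_n(s_n)\to\psi(s)$ whenever $s_n\to s\notin\mathcal T$. Then $H_n\rightsquigarrow H$.

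Take $\phi\in\mathcal C$ supported in $[0,T]$, with $\|\phi\|_\infty\le1/(2T+2)$. The functions $\phi_n=m_n(1-e^{-\phi/m_n})$ converge uniformly to $\phi_*=(1-e^{-\eta\phi})/\eta$, read as $\phi$ if $\eta=0$. By the claim and the extended continuous mapping theorem,
$$\psi_n\rightsquigarrow\psi\quad\Longrightarrow\quad K_n(\phi_n\psi_n)\rightsquigarrow K_*(\phi_*\psi).\tag{10}$$

Expand the finite product in
$$e^{-\ell_n(\phi)}=e^{-\phi(0)/m_n}\prod_{t\in\mathcal Z_n,\,t>0}\big(1-\phi_n(t)/m_n\big),$$
and apply the Markov property at the selected zeros. For large $n$ this gives
$$E[F(X_n)e^{-\ell_n(\phi)}]=e^{-\phi(0)/m_n}\sum_{r\ge0}\big((-K_n\phi_n)^rH_n\big)(0).$$
Here $K_n\phi_n$ is the operator $\psi\mapsto K_n(\phi_n\psi)$. By (6), its norm is at most $1/2$. So by (10) the expression tends to $e^{-\eta\phi(0)}W(0)$, where $W=\sum_r(-K_*\phi_*)^rH$.

Now put
$$Q=1+(a-\eta)\phi_*,\qquad\chi=(1-a)\phi_*/Q.$$
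The identity $W=H-K_*(\phi_*W)$ becomes $QW=H-K(\chi\,QW)$. Since $\chi\le\phi$, iteration gives $QW=\sum_r(-K\chi)^rH$. By Kac's formula, $((K\chi)^rH)(0)=E[F(X)L(\chi)^r]/r!$. Therefore
$$E[F(X_n)e^{-\ell_n(\phi)}]\to\frac{e^{-\eta\phi(0)}}{Q(0)}\,E[F(X)e^{-L(\chi)}].\tag{11}$$

If $a=0$, the right side is $E[F(X)e^{-L(\phi)}]$. If $a>0$, the exponential and geometric Laplace transforms give
$$Ee^{-\phi(t)\xi_0}=\frac{e^{-\eta\phi(t)}}{Q(t)},\qquad\frac{1-a}{a}\big(1-Ee^{-\phi(t)\xi_0}\big)=\chi(t).$$
So in both cases the right side of (11) is $E[F(X)e^{-A_{a,\eta}(\phi)}]$.

Thus any subsequential limit $(X,A)$ of $(X_n,\ell_n)$ satisfies
$$E[F(X)e^{-zA(\phi)}]=E[F(X)e^{-zA_{a,\eta}(\phi)}]$$
for every $\phi\in\mathcal C$ and all small $z>0$. By analyticity this holds for all $z>0$, which determines the joint law. Finally, $0\in\operatorname{supp}A_{a,\eta}$ a.s., so Lemma 7 gives (2). ∎

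## 6. Proof of Theorem 3

Suppose $I<\infty$ and $U_n\to a\delta_0+(1-a)U$. The functions $p_n(t)=nu_n(\lfloor nt\rfloor)/m_n$ are nonincreasing. By (4), their integrals over compact subintervals of $(0,\infty)$ converge to those of the continuous function $(1-a)h/I$. Hence they converge pointwise. In particular,
$$1/I_n=p_n(1)\to(1-a)/I.\tag{12}$$

**Part (ii).** Condition (M) follows from (3). A CBI has no negative jumps, and $0$ is instantaneous when $\Phi(\infty)=\infty$. So (ii) follows from Theorem 2, (4) and (12), by passing to subsequences.

**Part (i).** By (12), statement (a) implies $I_n\to I$. Conversely, assume $I_n\to I<\infty$. We prove (a); the rest then follows from Theorem 1.

For $\lambda\in[0,\infty]$, put
$$v^n_k(\lambda)=-b_n\log f_n^{\circ k}(e^{-\lambda/b_n}),\qquad w^n_k(\lambda)=-\log Ee^{-\lambda Y^n_k},$$
where $w^n_k(\infty)=-\log u_n(k)$. By (3),
$$w^n_{k+l}(\lambda)=w^n_k(\lambda)+w^n_l(v^n_k(\lambda)).\tag{13}$$

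If $l_n/n\to r>0$, then $X_n\Rightarrow X$ gives $w^n_{l_n}\to w_r$ on $[0,\infty)$. These functions are nondecreasing, and $w_r$ is continuous and strictly increasing. Therefore, for $0<y<\infty$,
$$y_n\to y\iff w^n_{l_n}(y_n)\to w_r(y).\tag{14}$$
By (13) and (14), $v^n_{\lfloor ns\rfloor}(\lambda)\to v_s(\lambda)$ for $0<\lambda<\infty$. So $y_n(s):=v^n_{\lfloor ns\rfloor}(\infty)$ satisfies $\liminf y_n(s)\ge\bar v_s$.

Let $h_n(t)=u_n(\lfloor nt\rfloor)/u_n(n)$. For $0<s<t$, (13) and its continuum analogue give
$$\log\frac{h_n(s)}{h_n(t)}=w^n_{\lfloor nt\rfloor-\lfloor ns\rfloor}(y_n(s)),\qquad\log\frac{h(s)}{h(t)}=w_{t-s}(\bar v_s).\tag{15}$$
Hence $\liminf h_n\ge h$ on $(0,1]$, and $\limsup h_n\le h$ on $[1,\infty)$.

By dominated convergence, $\int_0^1(h-h_n)^+\to0$. Also $\int_0^1h_n=I_n-1/n\to\int_0^1h$. Thus $h_n\to h$ in $L^1(0,1)$, and pointwise on $(0,1]$ by monotonicity.

To extend the convergence to $t>1$, consider two cases.

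- If $\bar v<\infty$, apply (14) and (15) with $s=1/2$ and $t=1$. This gives $y_n(1/2)\to\bar v_{1/2}$. Applying them again with $t>1$ gives $h_n(t)\to h(t)$.
- If $\bar v\equiv\infty$, then $\log h$ is affine. The sequence $\log u_n(k)$ is convex, because its increments $\log g_n(f_n^{\circ k}(0))$ are nondecreasing. Extending the chord between $\lfloor n/2\rfloor$ and $n$ gives $\liminf h_n(t)\ge h(t)$ for $t>1$.

Since $h_n\le1$ on $[1,\infty)$, we conclude that
$$U_n[0,t]=\frac1{I_n}\int_0^{(\lfloor nt\rfloor+1)/n}h_n\ \to\ \frac1I\int_0^th=U[0,t].\qquad∎$$

## 7. Proofs of the applications

We use the classical criterion (cf. [KW, Li]) that $X_n\Rightarrow X$ whenever $b_n\to\infty$ and, for all $\lambda>0$,
$$nb_n\big[f_n(1-\lambda/b_n)-1+\lambda/b_n\big]\to\Psi(\lambda),\qquad n\big[1-g_n(1-\lambda/b_n)\big]\to\Phi(\lambda).\tag{16}$$
Indeed, convexity and concavity make these limits locally uniform on $(0,\infty)$. Then $b_n(1-f_n^{\circ k}(e^{-\lambda/b_n}))$ is a convergent Euler scheme for $v'=-\Psi(v)$. By (3), the transition operators applied to $e^{-\lambda x}$ converge uniformly in $x$. These functions span a dense subspace of $C_0$, so [EK, Ch. 4, §2] applies.

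**Proof of Corollary 4.** Condition (16) holds by regular variation. By Theorem 2(i), it remains to check (1).

Choose $0<\alpha'<\alpha$, $0<c'<c$ and $d'>d$ with $\beta=d'/(\alpha'c')<1$. Replacing $R$ by an asymptotically equivalent function, we may assume that $R(r)r^{-\alpha'}$ is nondecreasing near $0$ [BGT, §1.5].

Write $r'=1-f_n(1-r)$. There are $r_*\in(0,1)$ and $M$ such that, for large $n$ and $r\le r_*$,
$$-\log g_n(1-r)\le d'R(r),\qquad\text{and}\qquad r'\le r(1-c'R(r))\ \text{ if }R(r)\ge M/n.$$
In the latter case $R(r')\le R(r)e^{-\alpha'c'R(r)}$, so
$$1/R(r')\ge1/R(r)+\alpha'c'.$$

The sequence $r_k=1-f_n^{\circ k}(0)$ is nonincreasing. By concavity, $r'/r$ is nonincreasing in $r$. So $r_{k+1}\le r_k(1-c'R(r_*))$ as long as $r_k>r_*$. Hence $r_{k_0}\le r_*$ for some $k_0$ independent of $n$. For $k>k_0$ we obtain
$$\log\frac{u_n(k)}{u_n(k+1)}\le d'R(r_k)\le\frac\beta{k-k_0}+\frac{d'M}n.$$
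For $k\le k_0$, the left side is at most $-\log g_n(0)$, which is bounded.

Summing gives $u_n(k)\le Cu_n(n)(n/(k+1))^\beta$ for $k\le n$. Since $m_n\ge nu_n(n)$, we get $U_n[0,\varepsilon]\le C'(\varepsilon+1/n)^{1-\beta}$ for $\varepsilon\le1$. This proves (1). ∎

**Proof of Corollary 5.** Condition (16) holds with $\Psi=c\lambda^{1+\alpha}$ and $\Phi=d\lambda^\alpha$. Thus $h(t)=t^{-\delta}$ and $I=1/(1-\delta)$.

The numbers $r_j=1-f_n^{\circ j}(0)$ do not depend on $n$. The recursion $r_{j+1}=r_j(1-cr_j^\alpha)$ gives $r_j^{-\alpha}=\alpha cj+O(\log j)$. For $j\ge1$, put $x_j=1-(1-r_j)(1-dr_j^\alpha)\in(0,1)$. Since $\alpha<1$, we have $\sum_j|x_j-\delta/j|<\infty$. Therefore, for $k\ge1$,
$$u_n(k)=q_n\prod_{j=1}^{k-1}\big(1-(1-q_n)x_j\big)=q_nC_{n,k}\,k^{-\delta(1-q_n)}.$$
Here $C_{n,k}$ is bounded, and by dominated convergence it tends to some $C>0$ as $n,k\to\infty$.

Separating the term $k=0$ gives
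$$I_n=I+o(1)+\frac{1+o(1)}{Cq_nn^{1-\delta+\delta q_n}}.$$
If $q_nn^{1-\delta}$ is bounded along a subsequence, then $n^{\delta q_n}\to1$ along it. So $I_n\to I$ exactly when $q_nn^{1-\delta}\to\infty$.

If $q_nn^{1-\delta}\to\rho<\infty$, then $m_n\to1+C\rho I$. Theorem 3(ii) applies with $a=\eta=1/(1+C\rho I)$. Each cluster is then a single zero, and $(1-a)/a=C\rho I$. ∎

**Proof of Proposition 6.** We apply the standard Poissonisation of a CBI to perturbed mechanisms. Write
$$\Psi(\lambda)=\kappa\lambda+\tfrac12\sigma^2\lambda^2+\int(e^{-\lambda z}-1+\lambda z1_{z\le1})\,\pi(dz).$$
Define $\Psi_n$ by replacing $(\sigma,\pi)$ with $(0,\ \pi1_{z>1/n}+\sigma^2n^2\delta_{1/n})$. Then $\Psi_n\to\Psi$. Each $\Psi_n$ grows at most linearly, so it fails Grey's condition. It is conservative, because $\Psi_n-\Psi=O(\lambda^2)$ at $0$.

Put
$$\Phi_n(\lambda)=\sqrt n\,\big(1-e^{-(\Phi(\lambda)+\lambda/n)/\sqrt n}\big).$$
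This is a Bernstein function, with $\Phi_n\to\Phi$ and $\Phi_n(\infty)=\sqrt n$. Let $\tilde v^n,\tilde w^n$ correspond to $(\Psi_n,\Phi_n)$.

Fix $b_*$ with $\Psi(b_*)>0$. For large $n$ and all $b\ge b_*$, convexity gives $\Psi_n(b)>0$, and hence $\tilde v^n_{1/n}(b)\le b$. Since $\tilde v^n_t$ and $\tilde w^n_t$ are Bernstein functions vanishing at $0$,
$$f_n(s)=1-\tilde v^n_{1/n}(b(1-s))/b,\qquad g_n(s)=\exp\big(-\tilde w^n_{1/n}(b(1-s))\big)$$
are probability generating functions. For every choice $b=b_n\to\infty$ they satisfy (16). By the flow property,
$$u_n(k)=\exp(-\tilde w^n_{k/n}(b))\ge e^{-k/\sqrt n},$$
so $m_n\to\infty$.

The quantity $I_n=I_n(b)$ is continuous in $b$. For fixed $n$, we have $u_n(k)\to e^{-k/\sqrt n}$ as $b\to\infty$. Hence $I_n(\infty)\ge e^{\sqrt n}/n$.

For fixed $b=\bar v_\varepsilon\ge b_*$, continuous dependence for the differential equation gives
$$I_n(b)\to\frac1{h(1+\varepsilon)}\int_0^1h(t+\varepsilon)\,dt.$$
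The right side tends to $I$ as $\varepsilon\downarrow0$. A diagonal argument gives $b_n^0\to\infty$ with $I_n(b_n^0)\to I$. The intermediate value theorem then gives $b_n\ge b_n^0$ with $I_n(b_n)\to J$. ∎
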